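\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Quasi-smooth Pfaffian Fano 3-folds]{Birational rigidity of quasi-smooth Pfaffian Fano 3-folds: the complete classification}
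\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decide birational rigidity and super-rigidity for every quasi-smooth member of the $69$ families of Pfaffian Fano $3$-folds of index one. Rigidity depends only on the family, so the theorem of Ahmadinezhad and Okada holds with no generality assumption. Super-rigidity does depend on the member. We also find the targets of the Sarkisov links from the two Type $\mathrm{II}_1$ centres: one is a Fano hypersurface and the other is a del Pezzo fibration.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mbC$. A Fano $3$-fold is assumed to be $\mbQ$-factorial and terminal, with Picard number one. It is \emph{birationally rigid} if every Mori fibre space birational to it is isomorphic to it, and \emph{birationally super-rigid} if in addition all its birational self-maps are biregular.

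\subsection{Birational rigidity in low codimension}
The anticanonical ring embeds a Fano $3$-fold in a weighted projective space, and rigidity has been studied one codimension at a time. Corti, Pukhlikov and Reid \cite{CPR} proved rigidity for general members of the $95$ families of hypersurfaces, and Cheltsov and Park \cite{CP} extended this to all quasi-smooth members. In codimension two, apart from the intersection of a quadric and a cubic, Okada \cite{Ok1} determined the rigid families. His generality assumptions were removed by Ahmadinezhad and Zucconi \cite{AZ} and by Okada \cite{Ok4}.

\subsection{Pfaffian Fanos}
In codimension three the list consists of the intersection of three quadrics, which is never rigid, and $69$ families defined by the Pfaffians of a skew $5\times5$ matrix \cite{ABR}. In $64$ of these the general member has a Type I centre, and Brown and Zucconi \cite{BZ} showed that it is not rigid. The other five, which we name by their degree $(-K_X)^3$, are
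\[
\begin{array}{ll}
X_{16,17,18,19,20}\subset\mbP(1,5,6,7,8,9,10) & \text{of degree } 1/42,\\
X_{14,15,16,17,18}\subset\mbP(1,5,5,6,7,8,9) & \text{of degree } 1/30,\\
X_{12,13,14,15,16}\subset\mbP(1,4,5,5,6,7,8) & \text{of degree } 1/20,\\
X_{10,11,12,13,14}\subset\mbP(1,3,4,5,5,6,7) & \text{of degree } 1/12,\\
X_{7,8,8,9,10}\subset\mbP(1,2,3,3,4,4,5) & \text{of degree } 1/4.
\end{array}
\]
The last two have a Type $\mathrm{II}_1$ centre. Ahmadinezhad and Okada \cite{AO} proved that a \emph{general} Pfaffian Fano $3$-fold is rigid exactly when it has no centre of Type I or $\mathrm{II}_1$, that is, when it lies in one of the first three families above. Their proof imposes a generality condition in each of the five families. We remove generality from both implications.

\begin{main}
Let $X$ be any quasi-smooth member of any of the $69$ families of Pfaffian Fano $3$-folds. Then $X$ is birationally rigid if and only if it belongs to one of the three families of degree $1/42$, $1/30$ and $1/20$ listed above.
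\end{main}

By \cite{AO}, the general members of degree $1/42$ and $1/30$ are super-rigid. In degree $1/30$ generality is really needed for this. Call a member of that family \emph{special} if it contains a curve of anticanonical degree $1/30$ through its $\frac15(1,1,4)$ point. Call $X$ \emph{symmetric} if, in some system of homogeneous coordinates, it is preserved by changing the sign of one coordinate of degree $5$.

\begin{Thm}\label{thm:super}
Let $X$ be a quasi-smooth member of one of the three rigid families.
\begin{enumerate}
\item If $X$ has degree $1/42$, or has degree $1/30$ and is not special, then $X$ is birationally super-rigid.
\item Otherwise $\Bir(X)=\Aut(X)\cup\Aut(X)\sigma$ for a birational involution $\sigma$, and $X$ is birationally super-rigid if and only if it is symmetric.
\item Special members of degree $1/30$ exist, and a general special member is not birationally super-rigid.
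\end{enumerate}
\end{Thm}

Involutions that exist only on special members of a family were found for hypersurfaces in \cite{CP}.

\subsection{Solid Fanos and Mori fibrations}
Following \cite{AO}, a Fano $3$-fold is \emph{solid} if it is not birational to a Mori fibre space with base of positive dimension. In degrees $1/12$ and $1/4$ the proof of non-rigidity in \cite{AO} is indirect. It leaves open what the targets of the links are, and whether they are fibrations (see the last remark of \cite[\S7]{AO}). We determine them for all members.

\begin{Thm}\label{thm:links}
Let $X$ be quasi-smooth.
\begin{enumerate}
\item If $X$ has degree $1/12$, the Kawamata blowup of its $\frac15(1,2,3)$ point starts a Sarkisov link to a Fano hypersurface of degree $9$ in $\mbP(1,1,2,3,3)$.
\item If $X$ has degree $1/4$, the Kawamata blowup of its $\frac14(1,1,3)$ point starts a Sarkisov link to a del Pezzo fibration of degree $1$ over $\mbP^1$. In particular $X$ is not solid.
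\end{enumerate}
\end{Thm}

We do not decide whether the members of degree $1/12$ are solid.

\subsection{Notation and conventions}
A family is specified by seven weights and by positive degrees $\rho_i+\rho_j$ for the entries $m_{ij}$ of a skew $5\times5$ matrix $M$. We display only the entries above the diagonal. The Pfaffian omitting row and column $i$ is $\Pf_i$, so that $\Pf_5=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$. A row operation is always accompanied by the same column operation, and does not change the ideal of Pfaffians.

A \emph{member} $X$ is always quasi-smooth: its affine cone $C_X=\Spec R$ has dimension $4$ and is smooth outside the origin. The members of a family are parametrised by an open subset of a vector space and are equisingular deformations of one another. They therefore have the same singularities and the same group $\Cl(X)\cong H_4(X,\mbZ)$. We take from the literature that $X$ is well formed and terminal, that $A:=-K_X$ is the class $\mathcal O_X(1)$, and that $\Cl(X)=\mbZ A$; see \cite{ABR}, \cite{BF} and \cite[\S1]{Ok3}. Hence $R$ is factorial, and homogeneous coordinates are pairwise non-associated primes of $R$. We put $K=\Frac R$. The vertex of a coordinate $z$ is $\msp_z$.

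We constantly use the following consequences of the Jacobian criterion.
\begin{itemize}
\item A point $\msq$ lies on $X$ if and only if $M(\msq)$ has rank at most $2$, and then $M(\msq)\neq0$.
\item If $\msq\in X$ and $m_{ij}(\msq)\ne0$, the three Pfaffians containing $m_{ij}$ define $C_X$ near $\msq$. Their differentials form a basis of the conormal space.
\item If $m_{ij}$ is the only entry not vanishing at $\msq$, the same holds for the differentials of the three \emph{complementary} entries $m_{kl}$, $k,l\notin\{i,j\}$.
\end{itemize}

As in \cite{AO}, a \emph{maximal centre} is the centre of an extremal divisorial extraction that computes the canonical threshold of a mobile system $\mcH\subset|nA|$, this threshold being less than $1/n$. By the Noether--Fano--Iskovskikh inequality \cite{Co,CPR}, if a birational map from $X$ to a Mori fibre space is not an isomorphism, then the proper transform of a suitable very ample system has a maximal centre.

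\paragraph{\bf The structure of the proof}
Section \ref{sec:known} recalls the centres already excluded on all members, and Section \ref{sec:methods} gives our criteria for singular points. Sections \ref{sec:42}--\ref{sec:20} treat the rigid families and prove Theorem \ref{thm:super}. Section \ref{sec:II} proves Theorem \ref{thm:links}. Section \ref{sec:I} treats the other $64$ families together. The results are collected in Section \ref{sec:table}.

\section{Centres already excluded}\label{sec:known}

The following is proved, with no generality assumption, in \cite[\S\S2, 4.1--4.3, 4.5, 5.1, 5.2, 6.1, 6.2]{AO}.

\begin{Prop}[\cite{AO}]\label{prop:known}
On a member of degree $1/42$ or $1/30$, the only possible maximal centre is the unique $\frac15(1,1,4)$ point. On a member of degree $1/20$, the only possible maximal centres are the unique $\frac14(1,1,3)$ point and the unique $\frac15(1,2,3)$ point.
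\end{Prop}

\section{Methods for singular points}\label{sec:methods}

Let $\msp\in X$ be of type $\frac1r(1,a,r-a)$. Three of the homogeneous coordinates, of degrees congruent to $1,a,r-a$ modulo $r$, are orbifold coordinates at $\msp$. We give them the weights $1,a,r-a$. The only extremal extraction centred at $\msp$ is the Kawamata blowup $\varphi\colon Y\to X$ \cite{Ka}. Let $E$ be its exceptional divisor and put $B=-K_Y=\varphi^*A-\frac1rE$. Then $(E^3)=r^2/(a(r-a))$ and $\Cl(Y)=\mbZ B\oplus\mbZ E$.

For homogeneous $f\in R$, let $\nu(f)$ be its weighted order at $\msp$. We have $\nu(f)\equiv\deg f\pmod r$. The proper transform of $(f=0)$ is
\[
D_f\sim(\deg f)B-\omega(f)E,\qquad\text{where }\ \omega(f)=\frac{\nu(f)-\deg f}{r}.
\]
Taking the minimum over homogeneous components extends $\omega$ to a valuation of $K$. Put
\[
T=\{f\in R\mid\omega(f)\ge0\}=\bigoplus_m H^0(Y,mB),\qquad J=\{f\in R\mid\omega(f)\ge1\}.
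\]
The ring $T\ne R$ is integrally closed in $K$, and $J$ is a prime ideal of $T$. Clearly
\begin{equation}\label{eq:T}
T_m=R_m\ \text{ for } m<r,\qquad T[1/f]=R[1/f]\ \text{ for } 0\neq f\in J.
\end{equation}
For non-zero homogeneous $g\in J$ we also have
\begin{equation}\label{eq:big}
\nu(g)B\sim_{\mbQ}D_g+(\nu(g)-\deg g)\varphi^*A.
\end{equation}
If $\msp$ is a maximal centre for $\mcH\subset|nA|$, then $\nu(\mcH)>n$, so the equations of the members of $\mcH$ lie in $J$.

\subsection{Exclusion}
Let $x$ be a coordinate of degree $1$ and let $S=(x=0)\cap X$, a prime divisor. The first lemma is a form of the test class method of \cite{CPR,AO}. The second is a variant of the negative definiteness arguments of \cite{CP,Ok2}.

\begin{Lem}\label{lem:isol}
Put $\theta=ra(r-a)(A^3)$. Suppose that $S\cap(f_1=\dots=f_k=0)$ is finite and that $\nu(x)\nu(f_i)\ge\theta\deg f_i$ for all $i$. Then $\msp$ is not a maximal centre.
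\end{Lem}

\begin{proof}
Let $L=\varphi^*A-\frac{\theta}{r\nu(x)}E$. It is ample on $E$, and for every $i$ it is a non-negative combination of $D_{f_i}$ and $E$. So $L$ is nef on $D_x$. If $\msp$ is a maximal centre, there is a homogeneous $g\in J$ prime to $x$. Then
$0\le(L\cdot D_x\cdot D_g)=(\deg g-\nu(g))(A^3)<0$, which is absurd.
\end{proof}

\begin{Lem}\label{lem:curve}
Suppose that $x$ is an orbifold coordinate at $\msp$. For a curve $\Gamma\subset S$, let $m(\Gamma)$ be the weighted order of its equation in the other two orbifold coordinates. Let $f$ be homogeneous, with $f|_S$ of weighted order exactly $\deg f$. If
\[
(A\cdot\Gamma)\le\frac{m(\Gamma)}{ra(r-a)}
\]
for every component $\Gamma$ of $S\cap(f=0)$, then $\msp$ is not a maximal centre.
\end{Lem}

\begin{proof}
The map $D_x\to S$ is the weighted blowup at $\msp$, and its exceptional curve has self-intersection $-r/(a(r-a))$. So the inequality says that $(B\cdot\tilde\Gamma)\le0$ for the proper transform $\tilde\Gamma$. The section of $(\deg f)B$ on $D_x$ given by $f$ vanishes only along these curves.

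Let $D$ be the pullback of its divisor to a resolution of $D_x$. Then $D$ has non-positive degree on each of its components. The positive part $D^+$ of its Zariski decomposition is effective and supported on $D$, so $(D^+)^2=(D^+\cdot D)\le0$. Thus $B|_{D_x}$ is not big. If $\msp$ were a maximal centre, it would be big by \eqref{eq:big}.
\end{proof}

To count components we use an elementary fact: a trinomial with non-collinear exponents defines an irreducible hypersurface in a torus. Indeed, this hypersurface is dominated by the product of a Fermat curve and a torus.

\subsection{Untwisting}

\begin{Lem}\label{lem:untwist}
Suppose that $T$ is integral over a polynomial subring $P$ on four homogeneous generators, one of them $x$, and that $[K:\Frac P]=2$. Let $\sigma\in\Bir(X)$ be induced by the Galois involution. If $\msp$ is the only possible maximal centre, then $X$ is birationally rigid and $\Bir(X)=\Aut(X)\cup\Aut(X)\sigma$.
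\end{Lem}

\begin{proof}
The ring $T$ is the integral closure of $P$ in $K$. So it is finite over $P$, and $\sigma$ acts on it preserving degrees.

Let $\mcH\subset|nA|$ be mobile with $\nu(\mcH)>n$. Then $V(JR)$ has codimension at least $2$ in $C_X$. By \eqref{eq:T} its complement is isomorphic to $\Spec T\setminus V(J)$. As $T$ is normal and $T\ne R$, the prime $J$ has height one. Hence $Y\ratmap\Proj T$ is an isomorphism in codimension one. It follows that $\sigma$ acts on $\Cl(Y)$ and fixes $B$.

The height one prime $J\cap P$ is generated by a homogeneous element. The divisor of this element on $\Spec T$ is a positive multiple of $E+\sigma_*E$. So $\sigma_*E\sim_{\mbQ}dB-E$ with $d>0$. The proper transform of $\mcH$ has class $nB-kE$ with $k>0$, and therefore $\sigma_*\mcH\subset|(n-kd)A|$.

By induction on $n$, for every birational map $\chi$ from $X$ to a Mori fibre space, either $\chi$ or $\chi\sigma$ is an isomorphism.
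\end{proof}

\subsection{A criterion for non-rigidity}

\begin{Lem}\label{lem:link}
Suppose that $B$ is nef and that $J$ contains non-associated homogeneous primes $f_1,f_2$ of $R$, with $\deg f_1\le\deg f_2$. Then $\varphi$ starts a Sarkisov link. If moreover $J_m=0$ for all $m\le\deg f_2-r$, then $X$ is not birationally rigid.
\end{Lem}

\begin{proof}
By \eqref{eq:big}, $B$ is big. The anticanonical morphism of $Y$ is finite on $E$. By \eqref{eq:T} it is an open immersion outside $E\cup(D_{f_1}\cap D_{f_2})$. So it contracts no divisor. The $2$-ray game on $Y$ thus consists of at most one flop, some flips, and then either a Mori fibration or a divisorial contraction to a Fano $3$-fold $\bar X$. In the latter case $E$ and the contracted divisor $G$ span the effective cone of $Y$.

Assume the second hypothesis, and suppose that $X$ is rigid. Then we are in the latter case and $\bar X\cong X$. So $B$ generates $\Cl(Y)/\mbZ G$. Since $B$ is big, $G\sim dB-E$ for some $d>0$. In particular $J_d\ne0$, so $d>\deg f_2-r$.

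Choose $f\in\{f_1,f_2\}$ with $D_f\ne G$, and put $m=\deg f-d<r$. The effective divisor $D_f+(\omega(f)-1)E$ lies in $|mB+G|$ and does not contain $G$. By \eqref{eq:T},
\[
h^0(\bar X,-mK_{\bar X})\ge h^0(Y,mB+G)>h^0(Y,mB)=h^0(X,-mK_X).
\]
This contradicts $\bar X\cong X$.
\end{proof}

\section{Pfaffian Fano $3$-folds of degree $1/42$}\label{sec:42}

Let $X\subset\mbP(1_x,5_y,6_z,7_t,8_u,9_v,10_w)$ be any member. The rows of $M$ have degrees $(6,7,8,9)$, $(8,9,10)$, $(10,11)$, $(12)$. The singular points have indices $2,3,5,5,7$.

\begin{Thm}\label{thm:42}
$X$ is birationally super-rigid.
\end{Thm}

By Proposition \ref{prop:known}, we only have to exclude the $\frac15(1,1,4)$ point $\msp$.

The points $\msp_z,\msp_u,\msp_v,\msp_w$ are not on $X$, while $\msp_t$ is. The two points of index $5$ are the zeros of $m_{25}m_{34}$ on $\mbP(5,10)$. Comparing complementary entries shows that $\msp$ is the one where $m_{25}\ne0$. So we can choose coordinates with $\msp=\msp_y$ and
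\[
M\equiv\begin{pmatrix}z&t&\alpha u&\beta v\\&u&v&y^2+\kappa w\\&&w&\gamma yz\\&&&d\end{pmatrix}\pmod x,\qquad d=\delta z^2+\varepsilon yt,
\]
where $\alpha\beta\delta\kappa\ne0$. Quasi-smoothness at $\msp_t$ gives $\varepsilon\ne0$. The orbifold coordinates at $\msp$ are $x,z,v$, with weights $1,1,4$. Put $g=\gamma z^2-yt$. The equations of $S$ are
\begin{gather*}
zw-tv+\alpha u^2=0,\qquad yg=\kappa tw-\beta uv,\qquad \alpha u(y^2+\kappa w)=zd+\beta v^2,\\
td-\alpha\gamma yzu+\beta vw=0,\qquad w(y^2+\kappa w)=\gamma yzv-ud.
\end{gather*}
In local computations we set $y=1$, and dots stand for terms of higher weight.

\begin{proof}[Proof of Theorem \ref{thm:42}]
\emph{Case $\gamma(\delta+\gamma\varepsilon)\ne0$.} This is the case treated in \cite[\S4.4]{AO}, and we recall the argument. The monomials $y^2t$, $yz^2$, $xy^2z$, $x^2y^3$ contribute $yg'$ to $\Pf_4$, where $g'\equiv g\pmod x$. All other monomials of degree $17$ have $\nu\ge7$. So $\nu(g')\ge7$, and also $\nu(w)\ge5$. On $S\cap(w=g=0)$ we have $d=(\delta+\gamma\varepsilon)z^2$. The equations give in turn $u=0$, $tz=0$, $z=0$ and $v=yt=0$, so this set is finite. Lemma \ref{lem:isol} applies with $\theta=10/21$.

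\emph{Case $\gamma=0$.} On $S$ we have $t(1+\kappa w)=\beta uv$ and $\alpha u=\delta z^3+\cdots$. So $t|_S$ has order $7$, and we apply Lemma \ref{lem:curve} to $f=t$.

A component of $S\cap(t=0)$ on which $v\ne0$ satisfies $u=w=0$. It is the curve $\Gamma_1=(\delta z^3+\beta v^2=0)\subset\mbP(5,6,9)$, which has degree $1/15$ and $m(\Gamma_1)=3$. On a component with $v=0$ we have $z\ne0$, since $z=0$ leaves finitely many points. Then $w=-\alpha u^2/z$ and
\[
\delta z^4-\alpha y^2zu+\alpha^2\kappa u^3=0.
\]
So there is only one such component $\Gamma_2$. It contains the branch $v=0$ at $\msp$, whence $m(\Gamma_2)=4$. Its degree is at most $7/42$. Since $1/15\le3/20$ and $7/42\le4/20$, the lemma applies.

\emph{Case $\delta+\gamma\varepsilon=0$.} Now $\gamma\ne0$ and $d=-\varepsilon g$. The equations show that $g|_S$ has order at least $7$ and $u|_S$ has order at least $8$. They then give
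\begin{gather*}
t=\gamma z^2+\cdots,\qquad w=\gamma zv+\cdots,\qquad g=\kappa\gamma^2z^3v+\cdots,\\
\alpha u=v(\beta v-\varepsilon\kappa\gamma^2z^4)+\cdots.
\end{gather*}
So $u|_S$ has order $8$, and $S\cap(u=0)$ has two branches at $\msp$, each of order $4$.

The only component with $v=0$ is $\Gamma_1=(x=u=v=w=g=0)$, which accounts for the branch $v=0$. On a component with $v\ne0$ we have $\varepsilon zg=\beta v^2$, $zw=tv$ and $\beta yv=\varepsilon\kappa t^2$. None of $y,z,t$ vanishes identically on it, and eliminating $v,w$ leaves
\[
\beta\gamma y^2z^3-\beta y^3zt-\varepsilon\kappa^2t^4=0.
\]
So there is only one such component, and it contains the second branch. Both components have degree at most $8/42<4/20$. Lemma \ref{lem:curve} applies to $f=u$.
\end{proof}

\section{Pfaffian Fano $3$-folds of degree $1/30$}\label{sec:30}

Let $X\subset\mbP(1_x,5_y,5_s,6_z,7_t,8_u,9_v)$ be any member. The rows of $M$ have degrees $(5,6,7,8)$, $(7,8,9)$, $(9,10)$, $(11)$. The singular points have indices $5,5,5,6$.

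\begin{Thm}\label{thm:30}
$X$ is birationally rigid, and the assertions of Theorem \ref{thm:super} on this family hold.
\end{Thm}

Let $\msp=\msp_s$ be the $\frac15(1,1,4)$ point. The only entry not vanishing there is $m_{35}$, and the orbifold coordinates are $x,z,v$, with weights $1,1,4$. Adding a constant multiple of $x$ times row $3$ to row $4$, we remove $xs^2$ from $m_{45}$. Since $\msp_z\in X$ and $\msp_t,\msp_u,\msp_v\notin X$, we can then take as coordinates
\[
y=m_{12},\quad z=m_{13},\quad t=m_{14},\quad u=m_{24},\quad v=m_{34}.
\]
After rescaling $s$ we have
\begin{equation}\label{eq:M30}
M\equiv\begin{pmatrix}y&z&t&\beta u\\&\gamma t&u&\varepsilon v\\&&v&s^2+c'ys+cy^2\\&&&z(\delta s+\delta'y)\end{pmatrix}\pmod x,
\end{equation}
with $\beta\gamma\varepsilon\ne0$. Quasi-smoothness at $\msp_z$ gives $(\delta,\delta')\ne(0,0)$.

Suppose that $\delta\ne0$. By \cite[\S5.3]{AO}, the curve $S\cap(y=0)$ is integral and $\msp$ is not a maximal centre. So $X$ is super-rigid. As $4E$ is Cartier, a curve of degree $1/30$ through $\msp$ would have $B$-degree at most $1/30-1/20<0$ on $Y$. Since $x,y\in T$, it would lie in the integral curve $S\cap(y=0)$, which has degree $1/6$. So $X$ is not special.

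If $\delta=0$, then $X$ contains the curve $\mbP(5_s,6_z)$ of degree $1/30$, so it is special. We assume $\delta=0$ for the rest of this section.

\subsection{The birational involution}

\begin{Lem}\label{lem:double}
The hypotheses of Lemma \ref{lem:untwist} hold for $P=\mbC[x,y,t,u]$.
\end{Lem}

\begin{proof}
Consider the six entries $m_{13},m_{23},m_{34},m_{15},m_{25},m_{45}$. Since $m_{45}$ contains neither $xs^2$ nor $zs$, each of them has $\omega\ge-1$ and has degree at most $1$ in $s,z,v$. The quadratic part of $m_{35}$ in $s,z,v$ is $s^2$, and $\omega(m_{35})=-2$. The Pfaffians $\Pf_4,\Pf_2,\Pf_1$ express $ym_{35}$, $tm_{35}$, $um_{35}$ as quadratic forms in the six entries. Hence $P\subset T$.

Let $\pi\colon C_X\to\mbA^4$ be given by $x,y,t,u$. Over $y\ne0$ the cone is defined by $\Pf_5,\Pf_3,\Pf_4$. The first two are linear in $s,z,v$. Modulo $x$ they do not involve $s$, and their determinant with respect to $z,v$ is $\varepsilon tu-\delta'y^3\ne0$. Solving them for $z,v$ turns $\Pf_4$ into a quadratic polynomial in $s$, whose leading coefficient is $y$ modulo $x$. So the generic fibre of $\pi$ has length $2$. Thus $P$ is a polynomial ring and $[K:\Frac P]=2$.

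It remains to prove that $T$ is integral over $P$. Let $W$ be the closure of $C_X$ in $\mbA^4\times\mbP^3$, where $\mbP^3$ has coordinates $(s:z:v:e)$. The boundary $W\cap(e=0)$ has pure dimension $3$.

On $W\cap(e=s=x=0)$ the homogenised $\Pf_1$ gives $v=0$, so $z\ne0$. Then $\Pf_2$ and $\Pf_5$ give $y=u=0$. So this set has dimension at most $1$. Every component of $W\cap(e=s=0)$ is $\mbC^*$-invariant and proper over $\mbA^4$, so it meets $(x=0)$. Therefore $\dim W\cap(e=s=0)\le2$.

On the chart $s=1$, give $z,v$ the degrees $1,4$. Setting $e=0$ in $\Pf_4,\Pf_2,\Pf_1$ expresses $y,t,u$ as homogeneous polynomials without linear terms, hence successively as polynomials in $x,z,v$. So on this chart the Cartier divisor $(e=0)$ is a $3$-dimensional closed subscheme of $\mbA^3$, that is, $\mbA^3$ itself. It follows that the boundary is irreducible and that $W$ is smooth at its generic point.

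The valuation $\omega$ is non-negative on the coordinates of this chart and positive on $1/s$. The residues of $x,z/s,v/s$ are algebraically independent. Hence $\omega$ is the valuation of the boundary. Elements of $T$ are therefore regular on the normalisation of $W$, which is proper over $\Spec P$. So they are integral over $P$.
\end{proof}

By Proposition \ref{prop:known} and Lemma \ref{lem:untwist}, $X$ is rigid and $\Bir(X)=\Aut(X)\cup\Aut(X)\sigma$.

\begin{Lem}\label{lem:sym}
The involution $\sigma$ is biregular if and only if $X$ is symmetric.
\end{Lem}

\begin{proof}
The Pfaffian $\Pf_5\equiv yv-zu+\gamma t^2\pmod x$ spans the lowest graded piece of the ideal of $X$. So it is an eigenvector of every coordinate change preserving $X$.

Suppose that $\sigma$ is biregular. Since $R_1=\mbC x$, the Galois involution preserves $R$. Complete the generators of $P$ to a coordinate system by three eigenvectors of $\sigma$. In these coordinates $\Pf_5$ still contains the monomials $t^2$, $yv$ and $zu$. So it is invariant, and so are the two new coordinates of degree greater than $5$. The remaining coordinate, of degree $5$, must change sign.

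Conversely, let $\tau$ preserve $X$ and change the sign of a single coordinate $s'$ of degree $5$. If $s'(\msp)=0$, then modulo $x$ it is proportional to the generator of $P$ of degree $5$. This generator occurs in exactly one of the three terms above, so $\Pf_5$ is not an eigenvector. Hence $s'(\msp)\ne0$. As $\tau$ fixes $\msp$, it preserves $T$. For a generator $f$ of $P$, the element $f-\tau f\in T$ is $s'$ times a form of degree at most $3$. So it is a constant multiple of some $s'x^k$. Since $s'x^k\notin T$, we get $\tau f=f$. Therefore $\tau=\sigma$.
\end{proof}

\subsection{Members that are not super-rigid}
The next lemma completes the proof of Theorem \ref{thm:30}.

\begin{Lem}
Special members exist, and a general one is not symmetric.
\end{Lem}

\begin{proof}
Take $\beta=\gamma=\varepsilon=\delta'=1$, $\delta=c'=0$ and $c$ general in \eqref{eq:M30}. We check that $S$ is quasi-smooth. On $y=1$ it is given by
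\[
v=zu-t^2,\qquad z(1-tu)+t^3+u^2=0,\qquad s^2+c=zv-tu.
\]
The middle equation defines a smooth surface, so this chart is smooth for general $c$. On $z=1$ the divisor $(y=0)$ is the plane curve $t(t^4-s^2)=0$, which is smooth away from $\msp_z$. The remaining points are $\msp_z$ and $\msp_s$, where the complementary entries have independent differentials.

Now add general multiples of $x$ to $m_{15},m_{23},m_{25},m_{35},m_{45}$, omitting $xs^2$. The resulting $X$ is quasi-smooth along $S$. On $x=1$, the five coordinates $y,z,t,u,v$ and the five added constant terms move the ten entries independently. So $X$ is smooth there by generic smoothness.

For any special member write $m_{23}=c_0x^2s+c_1xz+(\text{an element of }P)$. Suppose that $\sigma$ is biregular. In the eigen-coordinates of Lemma \ref{lem:sym}, $\Pf_5=yv-zu+tm_{23}$ is invariant and at most linear in the anti-invariant coordinate, so it does not involve that coordinate. Hence it is killed by a vector field $\partial_s+c_2x\partial_z+c_3x^4\partial_v$. This reads
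\[
c_0x^2t+c_2x(c_1xt-u)+c_3x^4y=0,
\]
and forces $c_0=0$. A general special member has $c_0\ne0$.
\end{proof}

\section{Pfaffian Fano $3$-folds of degree $1/20$}\label{sec:20}

Let $X\subset\mbP(1_x,4_y,5_z,5_s,6_t,7_u,8_v)$ be any member. The rows of $M$ have degrees $(4,5,6,7)$, $(6,7,8)$, $(8,9)$, $(10)$. The singular points have indices $2,4,5,5,5$.

\begin{Thm}\label{thm:20}
$X$ is birationally rigid, and Theorem \ref{thm:super}(2) holds for $X$.
\end{Thm}

At the $\frac15(1,2,3)$ point the only non-vanishing entry is $m_{45}$. Also $\msp_t,\msp_u,\msp_v\notin X$. So we can take as coordinates
\[
y=m_{12},\quad z=m_{13},\quad t=m_{23},\quad u=m_{24},\quad v=m_{34}.
\]

\subsection{Exclusion of the $\frac14(1,1,3)$ point}
This point is $\msp=\msp_y$. Adding a constant multiple of $y$ times row $1$ to row $5$, we remove $y^2$ from $m_{25}$. Then
\[
M\equiv\begin{pmatrix}y&z&\gamma t&\beta u\\&t&u&\varepsilon v\\&&v&y\ell\\&&&d\end{pmatrix}\pmod x,\qquad d=\lambda yt+q,
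\]
where $\beta\gamma\varepsilon\ne0$, and $\ell$, $q$ are a linear and a quadratic form in $z,s$. The cubic $zq$ has three distinct roots, the points of index $5$. Let $c$ be the coefficient of $xy^2$ in $m_{35}$. Quasi-smoothness at $\msp$ gives $\lambda\ne0$ and $\ell+cxy\ne0$. The equations of $S$ are
\begin{gather*}
yv=zu-\gamma t^2,\qquad y^2\ell=\varepsilon zv-\beta tu,\qquad yd=\gamma\varepsilon tv-\beta u^2,\\
zd-\gamma yt\ell+\beta uv=0,\qquad td-yu\ell+\varepsilon v^2=0.
\end{gather*}

\begin{Lem}\label{lem:20}
The point $\msp$ is not a maximal centre.
\end{Lem}

\begin{proof}
Here $\theta=3/5$. The Pfaffians $\Pf_4$ and $\Pf_3$ give $\nu(m_{35})\ge5$ and $\nu(m_{45})\ge6$. Monomials of degree $9$ other than $yz,ys,xy^2$ have $\nu\ge5$, so $\nu(\ell+cxy)\ge5$.

\emph{Case $\ell=0$.} Then $\nu(x)\ge5$. The set $S\cap(z=s=0)$ misses $(y=0)$, so it is finite. Lemma \ref{lem:isol} applies to $z,s$.

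\emph{Case $\ell\ne0$, $\ell\nmid q$.} This is the case treated in \cite[\S6.3]{AO}. On $S\cap(\ell=d=0)$ the equations give in turn $v=0$, $u=0$, $t=0$ and $q=0$. So this set is $\{\msp\}$, and Lemma \ref{lem:isol} applies to $\ell+cxy$ and $m_{45}$.

\emph{Case $\ell\ne0$, $\ell\mid q$.} As $zq$ has distinct roots, we may assume that $\ell=s$ and $q=s(\mu z+\mu's)$ with $\mu\ne0$. The orbifold coordinates are $x,z,u$, with weights $1,1,3$. On $S$, with $y=1$, the orders of $s$ and $t$ are at least $5$ and $6$. We then find
\[
v=zu+\cdots,\qquad s=\varepsilon z^2u+\cdots,\qquad\lambda t=-u(\beta u+\varepsilon\mu z^3)+\cdots.
\]
So $t|_S$ has order $6$, and $S\cap(t=0)$ has two branches at $\msp$, each of order $3$.

The only component with $u=0$ is $\mbP(4_y,5_z)$, of degree $1/20$. It accounts for the branch $u=0$. Where $u\ne0$ we have $yz\ne0$, $v=zu/y$, $s=\varepsilon z^2u/y^3$ and
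\[
(\beta y^5+\varepsilon^2\mu'z^4)u+\varepsilon\mu y^3z^3=0.
\]
So there is only one more component, and it contains the second branch. Its degree is at most $6/20-1/20=3/12$. Lemma \ref{lem:curve} applies to $f=t$.
\end{proof}

\subsection{The $\frac15(1,2,3)$ point and the birational involution}

\begin{proof}[Proof of Theorem \ref{thm:20}]
Now let $\msp$ be the $\frac15(1,2,3)$ point. By \cite[\S6.4]{AO}, for every member, the generators of $T$ of degrees $1,4,5,6$ define a morphism $Y\to\mbP(1,4,5,6)$ of degree $2$. So $T$ is integral over the polynomial ring $P$ that they generate, and $[K:\Frac P]=2$. Proposition \ref{prop:known} and Lemmas \ref{lem:20} and \ref{lem:untwist} give rigidity and the description of $\Bir(X)$.

We have $\omega(m_{45})=-2$, and the other entries have $\omega\ge-1$. So $\Pf_3,\Pf_2,\Pf_1$ show that $y,z,t\in T$, whence $P=\mbC[x,y,z,t]$. Again $\Pf_5\equiv yv-zu+\gamma t^2\pmod x$. The proof of Lemma \ref{lem:sym} now applies word for word, so $\sigma$ is biregular if and only if $X$ is symmetric.
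\end{proof}

\section{Pfaffian Fano $3$-folds of degree $1/12$ and $1/4$}\label{sec:II}

We prove Theorem \ref{thm:links}. Put $c=2$ in degree $1/12$ and $c=1$ in degree $1/4$. The coordinates $x,y,z,t,u,s,v$ have degrees
\[
1,\quad3,\quad2c,\quad2c+1,\quad2c+2,\quad c+3,\quad2c+3.
\]
The rows of $M$ have degrees $(c+1,c+2,2c+1,2c+2)$, $(c+3,2c+2,2c+3)$, $(2c+3,2c+4)$, $(3c+3)$. Put $r=c+3$, which is the largest index of a singular point, and let $\msp$ be the point of type $\frac1r(1,3,c)$. Let $P$ be the polynomial ring $\mbC[x,y,z,t,u]$.

\subsection{The equations}
The matrix below is the Type $\mathrm{II}_1$ unprojection format of Reid \cite[\S9]{Re} and Papadakis \cite{Pa}. It is used in \cite{BF} to construct members of degree $1/12$. We need to know that every member has this form.

\begin{Lem}\label{lem:form}
After row operations and a change of coordinates, $\msp=\msp_s$ and
\[
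M=\begin{pmatrix}a&b&t&u\\&s&g&f+v\\&&f-v&h\\&&&sz+l\end{pmatrix},\qquad a,b\in\mbC[x,y,z],\quad f,g,h,l\in P.
\]
The polynomials $a,b$ are non-zero and coprime.
\end{Lem}

\begin{proof}
If $c=2$, the type of $\msp$ shows that $m_{23}$ is the only entry not vanishing there. If $c=1$, then $m_{15}(\msp)=0$. Otherwise two local equations would have degree $8$, whereas only one coordinate vanishing at $\msp$ has degree divisible by $4$. A constant operation on rows $3,4$ then makes $m_{23}$ the only non-vanishing entry.

So $m_{14},m_{15},m_{45}$ have independent differentials at $\msp$. We can take $s=m_{23}$, $t=m_{14}$, $u=m_{15}$ as coordinates; for $c=2$ we use here that $\msp_u\notin X$. If $c=1$, we first remove $t$ from $m_{13}$ using row $4$. Since $\msp_v\notin X$, both $m_{25}$ and $m_{34}$ contain $v$.

Adding multiples of rows $2,3$ to rows $4,5$, we remove $s$ from $m_{24},m_{25},m_{34},m_{35}$. Adding a constant multiple of $x$ times row $2$ to row $3$, we remove $xv$ from $m_{35}$. Rescaling row $4$ and changing $v$, we get $m_{25}=f+v$ and $m_{34}=f-v$. At each step we rename $t=m_{14}$ and $u=m_{15}$, which does not change $P$.

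Let $k\in\mbC x^c$ be the coefficient of $v$ in $m_{45}$. Add $-k/2$ times rows $2,3$ to rows $4,5$ respectively, and take $v-ks/2$ as the new $v$. This keeps the previous normalisations and gives $m_{45}=sz'+l$ with $z',l\in P$. As the differential of $m_{45}$ at $\msp$ is non-zero, we may take $z=z'$.

By $\Pf_5$, a common irreducible factor of $a,b$ divides $ts$ in $R$. Such a factor is prime in $R$, since there are no relations in degree below $3c+4$. It lies in $\mbC[x,y,z]$, so it is associated to neither $t$ nor $s$. This is a contradiction.
\end{proof}

Define elements of $P$ by
\begin{gather*}
q_1=au-bt,\qquad q_2=t^2-a^2z,\qquad q_3=tu-abz,\qquad q_4=u^2-b^2z,\\
\Theta=a^2h-2abf+b^2g,\qquad\Phi=q_1l+q_2h-2q_3f+q_4g.
\end{gather*}
Direct expansion gives the identities
\begin{equation}\label{eq:ident}
\begin{gathered}
b\Pf_5-a\Pf_4=-q_1s-\Theta,\qquad b\Pf_3-a\Pf_2=t\Pf_4-u\Pf_5,\\
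u\Pf_3-t\Pf_2+z(b\Pf_5-a\Pf_4)=\Phi.
\end{gathered}
\end{equation}

\begin{Lem}\label{lem:q}
The divisor $B$ is nef and $q_1,\dots,q_4\in J$. In $R$, the element $q_1$ is prime and does not divide $q_2$.
\end{Lem}

\begin{proof}
The orbifold coordinates are $x,y,v$, with weights $1,3,c$. We write $x,y,w$ for the corresponding coordinates of $E\cong\mbP(1,3,c)$. The Pfaffians $\Pf_1,\Pf_5,\Pf_4$ show that $z,t,u\in T$, and that they restrict on $E$ to
\begin{equation}\label{eq:E}
z=w^2,\qquad t=aw,\qquad u=bw.
\end{equation}
So all $q_i$ lie in $J$. The sections $x,y,z,t,u$ have no common zero on $E$, and by $\Pf_1$ they have none on $X\setminus\{\msp\}$. Hence $B$ is nef.

The polynomial $q_1$ is irreducible of degree $3c+3$, so it is prime in $R$. We have $\deg q_2\le3c+4$. The only relation of degree at most $3c+4$ is $\Pf_5$, which involves $s$. So if $q_1$ divided $q_2$ in $R$, it would do so in $P$. This is impossible, because $q_1$ involves $u$ and $q_2$ does not.
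\end{proof}

Some prime factor of $q_2$ lies in $J$. So $\varphi$ starts a Sarkisov link by Lemma \ref{lem:link}.

\subsection{The target of the link}
Put $\mu=q_2/q_1$, $\eta=q_3/q_1$ and $\zeta=q_4/q_1$. These have degrees $c-1$, $c$, $c+1$, and satisfy
\begin{equation}\label{eq:sub}
z=\eta^2-\mu\zeta,\qquad t=a\eta-b\mu,\qquad u=a\zeta-b\eta.
\end{equation}
Conversely, let $Q$ be the polynomial ring $\mbC[x,y,\mu,\eta,\zeta]$, and define $P\to Q$ by \eqref{eq:sub}. Then $(q_2,q_3,q_4)=q_1\cdot(\mu,\eta,\zeta)$ in $Q$. So $P[1/q_1]=Q[1/q_1]$ and $\Phi=q_1H$, where
\[
H=l+\mu h-2\eta f+\zeta g,\qquad\deg H=3c+3.
\]
Put $\bar R=Q/(H)$. Once $q_1$ is inverted, $\Pf_4$ and $\Pf_5$ can be solved for $s,v$, and $\Pf_1$ is redundant. By \eqref{eq:ident}, $\Pf_2$ and $\Pf_3$ then generate the ideal $(\Phi)$. Hence $R[1/q_1]=\bar R[1/q_1]$.

\begin{Lem}\label{lem:Rbar}
We have $\bar R=\{F\in R[1/q_1]\mid\omega(F)\ge0\}$.
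\end{Lem}

\begin{proof}
We first prove that the scheme $V=(q_1=H=0)\subset\Spec Q$ is integral of dimension $3$. It is non-empty, and all its components have dimension at least $3$.

The set $(a=b=0)\subset\mbA^3_{x,y,z}$ has dimension $1$, and $t=u=0$ over it. The fibres of $\Spec Q\to\mbA^3$ are the irreducible quadric surfaces $\eta^2-\mu\zeta=z$. At a non-zero point of this set, $f,g,h,l$ do not all vanish, since $M$ does not vanish at $(x,y,z,0,0,0,0)$. So $H$ does not vanish on the quadric over such a point. Therefore $\dim V\cap(a=b=0)\le2$.

On the part of $(q_1=0)$ where $(a,b)\ne(0,0)$, the vanishing of all $q_i$ defines a regular function $w$ satisfying \eqref{eq:E}. This part is an $\mbA^1$-bundle over an open subset of $\mbA^3_{x,y,w}$. Its fibres are the lines
\[
a\eta-b\mu=aw,\qquad a\zeta-b\eta=bw;
\]
note that these two equations imply $\eta^2-\mu\zeta=w^2$. Such a line has direction $(a^2,ab,b^2)$, and along it $H$ is an affine function of slope $\Theta$.

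Suppose that $H$ vanishes on a whole line, so that $\Theta=0$ there. If $a\ne0$, the value of $aH$ at $\mu=0$ is $al-2awf+2bwg$. Under \eqref{eq:E} this equals $\Pf_3-w\Pf_5$, identically in $s,v$. By \eqref{eq:ident}, $C_X$ then contains the line $(\Pf_5=0)$ in the $(s,v)$-plane over $(x,y,w^2,aw,bw)$. If $b\ne0$, the value of $bH$ at $\zeta=0$ equals $\Pf_2-w\Pf_4$, and $C_X$ contains the line $(\Pf_4=0)$. These lines lie in $C_X\cap(q_1=q_2=0)$, which has dimension $2$ by Lemma \ref{lem:q}. So the points $(x,y,w)$ in question form a set of dimension at most $1$, and their lines contribute a set of dimension at most $2$ to $V$.

It follows that $\Theta$ does not vanish identically under \eqref{eq:E}, and that $V$ is the closure of the reduced section cut out by $H$ over $(\Theta\ne0)$. Being a complete intersection, $V$ is integral. So $q_1$ is a prime non-zero-divisor of $\bar R$, and $\bar R\subset R[1/q_1]$.

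We have just seen that $\omega(\Theta)=0$, so $q_1s=-\Theta$ gives $\omega(q_1)=1$. Hence $\omega\ge0$ on $\bar R$, and the centre of $\omega$ lies in $V$. The residues of $x,y,z$ are algebraically independent, so the centre is $V$. Thus $\omega$ is the $q_1$-adic valuation of $\bar R$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Let $G=D_{q_1}$. Lemma \ref{lem:Rbar} says that $\bar R=\bigoplus_mH^0(Y\setminus G,mB)$.

If $c=2$, then $\bar R_0=\mbC$, so no multiple of $G$ moves. Hence $G$ spans the second boundary ray of the effective cone, and the link ends by contracting $G$. The target has anticanonical ring $\bar R$. It is the hypersurface $(H=0)$ of degree $9$ in $\mbP(1_x,1_\mu,2_\eta,3_y,3_\zeta)$. Its anticanonical degree is $1/2$, so it is not isomorphic to $X$.

If $c=1$, then $\bar R_0=\mbC[\mu]$, so $G$ has Iitaka dimension $1$. Hence the link ends with a Mori fibration over $\mbP^1$, with coordinate $\mu$ on the base. The generic fibre has anticanonical ring $\bar R\otimes_{\mbC[\mu]}\mbC(\mu)$. It is a sextic in $\mbP(1_x,1_\eta,2_\zeta,3_y)$, so it is a del Pezzo surface of degree $1$.
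\end{proof}

\section{Pfaffian Fano $3$-folds with a Type I centre}\label{sec:I}

A point $\msp$ of type $\frac1r(1,a,r-a)$ is a \emph{Type I centre} if it is the vertex of a coordinate $s$ of degree $r$ and has orbifold coordinates $\xi=(\xi_1,\xi_2,\xi_3)$ of degrees exactly $1,a,r-a$. We denote the other coordinates by $y_1,y_2,y_3$ and their degrees by $d_1\le d_2\le d_3$.

\begin{Thm}\label{thm:I}
If the general member of a family has a Type I centre, then no member of that family is birationally rigid.
\end{Thm}

The theorem follows from Lemma \ref{lem:I} and Proposition \ref{prop:I} below.

\begin{Lem}\label{lem:I}
If $X$ has a Type I centre with $d_2-d_1<r$, then $X$ is not birationally rigid.
\end{Lem}

\begin{proof}
If $\nu(y_i)\le d_i$, we can cancel the initial term of $y_i$ by subtracting a form $s^kF(\xi)$ of degree $d_i$. Repeating this, we may assume that $y_1,y_2,y_3\in J$. The sections $\xi_i,y_i$ have no common zero on $Y$, so $B$ is nef. For $m<d_1$ we have $R_m=\mbC[s,\xi]_m$, so $J_m=0$. Now apply Lemma \ref{lem:link} to $y_1,y_2$.
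\end{proof}

The orbifold coordinates at a point can change under specialisation, so we must show that a Type I centre survives on every member.

\begin{Prop}\label{prop:I}
If the general member of a family has a Type I centre, then every member $X$ has a Type I centre with $d_2-d_1<r$.
\end{Prop}

\begin{proof}
Let $\Pi_d$ be the coordinate subspace on which all coordinates of degree other than $d$ vanish, and let $N$ be the largest weight. A point of $X\cap\Pi_N$ has index $N$, and its orbifold coordinates have degrees less than $N$. So it is a Type I centre with $d_2-d_1<N$.

We may thus assume that $X\cap\Pi_N=\emptyset$. The same then holds for a general member $X'$. Let $\msp'$ be a Type I centre of $X'$, with invariants $r,a,d_1,d_2,d_3$. Then $r<N=d_3$.

\emph{Step 1: the degrees of the entries.} Reorder the rows so that $m_{45}$ has least degree, say $kr$, among the entries not vanishing at $\msp'$. Row operations make it the only such entry on $X'$. The three complementary entries then have invertible Jacobian with respect to $y_1,y_2,y_3$. So their degrees $e_1\le e_2\le e_3$ satisfy $e_j\ge d_j$. By adjunction, the sum of the weights minus $1$ is $2\sum\rho_i$, that is,
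\[
2r+d_1+d_2+d_3=2kr+e_1+e_2+e_3.
\]
Hence $k=1$ and $e_j=d_j$. So we can order the rows such that, on every member, $\deg m_{45}=r$, the entries
\[
n_1=m_{23},\qquad n_2=m_{13},\qquad n_3=m_{12}
\]
have degrees $d_1,d_2,N$, and $D:=\deg\Pf_5\le D':=\deg\Pf_4$. For $j\le3$ we have
\[
\deg m_{j4}=D-d_j,\qquad\deg m_{j5}=D'-d_j,\qquad\deg\Pf_j=r+d_j.
\]
Moreover $D+D'=r+d_1+d_2+N$.

All Pfaffians except $\Pf_4$ have degree less than $2N$, so they vanish on $\Pi_N$. Therefore $\Pi_N$ is a point, $d_2<N$, and $D'$ is a multiple of $N$ with $D'\ge2N$. Since $D-N=\deg m_{34}>0$, we get $D'<r+d_1+d_2<3N$. Thus $D'=2N$ and $D=r+d_1+d_2-N>N$. This gives
\begin{gather}
0<\deg m_{j4}<r\quad\text{for } j\le3,\label{eq:a}\\
N=\deg m_{35}<\deg m_{25}<r+d_1,\qquad N<\deg m_{15}<r+d_2.\label{eq:b}
\end{gather}
In particular $d_2-d_1<N-d_1<r$. From now on we work on $X$.

\emph{Step 2: the entries $n_j$ with $d_j>r$ can be taken as coordinates.} Let $d>r$ be one of the $d_j$. We must show that the $n_j$ of degree $d$ have no common zero $\msq\in\Pi_d$. By \eqref{eq:b}, $N<2d$. So at such a point only the entries $m_{j5}$ with $j\le3$ can be non-zero. Hence $\msq\in X$, which gives $d<N$, and one of these entries is non-zero at $\msq$. Its degree is a multiple of $d$ and is at least $2d$. By \eqref{eq:b} the entry is $m_{15}$, and $d=d_1<d_2$.

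Then $\Pf_4$ is a local equation at $\msq$, of degree $\deg m_{15}+d_1$ divisible by $d$. But only one coordinate has degree divisible by $d$, and $\msq$ is its vertex. So the differential of $\Pf_4$ vanishes at $\msq$, a contradiction.

\emph{Step 3: the candidate point.} Let $\msp\in X$ be a point of the same type as $\msp'$. Its stabiliser acts on the conormal space with characters $d_1,d_2,N$ modulo $r$. If some $n_j(\msp)\ne0$, then $\Pf_5$ is a local equation at $\msp$. So $D\equiv d_k\pmod r$ for some $k$, contrary to \eqref{eq:a}. Hence all $n_j$ vanish at $\msp$, and $\msp\in\Pi_r$ by Step 2. By \eqref{eq:a}, the entries $m_{j4}$ with $j\le3$ also vanish at $\msp$.

\emph{Step 4: $m_{45}(\msp)\ne0$.} Suppose not. Then some $m_{j5}$ with $j\le3$ is non-zero at $\msp$. Its degree is a multiple of $r$ and is at least $2r$, so $d_2>r$ by \eqref{eq:b}. Thus $n_2$ is a coordinate, and it is the only entry not vanishing at its vertex. So this vertex lies on $X$, and the complementary entries $m_{24}$ and $m_{45}$ have non-zero differentials there. As their degrees are less than $d_2$, each of them contains a coordinate as a linear term.

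Since $m_{45}$ vanishes at $\msp\in\Pi_r$, there are at least two coordinates of degree $r$. So $d_1=r$. Now \eqref{eq:b} gives $j=1$ and $r<N<2r$. As $r$ divides $\deg m_{15}=2N-r$, we get $2N=3r$. Then $\deg m_{24}=r/2$ must be one of $1,a,r-a$, which are prime to $r$. So $r=2$ and $N=3$, contradicting $r<d_2<N$.

\emph{Step 5: conclusion.} The conormal space at $\msp$ is spanned by the differentials of $\Pf_1,\Pf_2,\Pf_3$. The differential of $\Pf_j$ is $m_{45}(\msp)\,dn_j$ plus a combination of the $dm_{k4}$ with $k\le3$. By \eqref{eq:a}, the latter involve only coordinates of degree less than $r$. So all coordinates of degree greater than $r$ can be eliminated, and the orbifold coordinates can be chosen of degree less than $r$. Thus $\msp$ is a Type I centre with the same invariants as $\msp'$, and $d_2-d_1<r$ by Step 1.
\end{proof}

\section{The table}\label{sec:table}

Theorems \ref{thm:42}, \ref{thm:30} and \ref{thm:20} prove Theorem \ref{thm:super} and the ``if'' part of the Main Theorem. Theorems \ref{thm:links} and \ref{thm:I} prove the ``only if'' part. Each row of the table holds for every quasi-smooth member of the indicated kind.

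\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
Members & Rigid & Super-rigid & Birational map\\
\hline
degree $1/42$ & yes & yes & \\
degree $1/30$, not special & yes & yes & \\
degree $1/30$, special & yes & iff symmetric & involution at $\frac15(1,1,4)$\\
degree $1/20$ & yes & iff symmetric & involution at $\frac15(1,2,3)$\\
degree $1/12$ & no & no & link to $X_9\subset\mbP(1,1,2,3,3)$\\
degree $1/4$ & no & no & link to a del Pezzo fibration\\
other $64$ families & no & no & link from a Type I centre\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AO} H.~Ahmadinezhad and T.~Okada, \emph{Birationally rigid Pfaffian Fano 3-folds}, Algebr. Geom. \textbf{5} (2018); arXiv:1508.02974.

\bibitem{AZ} H.~Ahmadinezhad and F.~Zucconi, \emph{Mori dream spaces and birational rigidity of Fano 3-folds}, Adv. Math. \textbf{292} (2016).

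\bibitem{ABR} S.~Alt{\i}nok, G.~Brown and M.~Reid, \emph{Fano 3-folds, K3 surfaces and graded rings}, Contemp. Math. \textbf{314} (2002).

\bibitem{BF} G.~Brown and E.~Fatighenti, \emph{Hodge numbers and deformations of Fano 3-folds}, Doc. Math. \textbf{25} (2020); arXiv:1707.00653.

\bibitem{BZ} G.~Brown and F.~Zucconi, \emph{Graded rings of rank 2 Sarkisov links}, Nagoya Math. J. \textbf{197} (2010).

\bibitem{CP} I.~Cheltsov and J.~Park, \emph{Birationally rigid Fano threefold hypersurfaces}, Mem. Amer. Math. Soc. \textbf{246} (2017).

\bibitem{Co} A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{CPR} A.~Corti, A.~Pukhlikov and M.~Reid, \emph{Fano 3-fold hypersurfaces}, in Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000.

\bibitem{Ka} Y.~Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

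\bibitem{Ok1} T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano 3-fold weighted complete intersections}, Proc. Lond. Math. Soc. \textbf{109} (2014).

\bibitem{Ok2} T.~Okada, \emph{Birational Mori fiber structures of $\mbQ$-Fano 3-fold weighted complete intersections, II}, J. Reine Angew. Math. \textbf{738} (2018).

\bibitem{Ok3} T.~Okada, \emph{Birationally superrigid Fano 3-folds of codimension 4}, Algebra Number Theory \textbf{14} (2020); arXiv:1901.06689.

\bibitem{Ok4} T.~Okada, \emph{K-stability and birational rigidity of Fano 3-fold weighted complete intersections}, arXiv:2609.01389.

\bibitem{Pa} S.~Papadakis, \emph{The equations of type $\mathrm{II}_1$ unprojection}, J. Pure Appl. Algebra \textbf{212} (2008).

\bibitem{Re} M.~Reid, \emph{Graded rings and birational geometry}, in Proceedings of the algebraic geometry symposium (Kinosaki, 2000).

\end{thebibliography}

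\end{document}
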